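\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sun}[3]{\mathcal{S}^{(#1)}_{#2}(#3)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Sharp asymptotics for Tur\'an numbers of sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1977 Duke and Erd\H{o}s asked how many edges an $n$-vertex $r$-uniform hypergraph can have if it contains no sunflower with $k$ petals and a kernel of size $t$. For fixed $r$, Brada\v{c}, Buci\'c and Sudakov answered this up to a constant factor. For fixed $r$ and $k$, Frankl and F\"uredi conjectured an asymptotic formula in 1987 and proved it when $r\ge 2t+3$.

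We show that for fixed $t$ and all $r\ge 2t+2$ and $k\ge2$ the answer is $(1+o(1))\phi(t+1,k)\binom{n}{r-t-1}$ as $n/(kr)\to\infty$, where $\phi$ is the Erd\H{o}s--Rado sunflower function. Both $k$ and $r$ may grow with $n$, and the range is best possible. This settles the case $r=2t+2$ of the Frankl--F\"uredi conjecture, and for every fixed $t$ it gives the dependence on $r$ which Brada\v{c}, Buci\'c and Sudakov asked for. We also show that the conjecture is false for $r=2t$, by a factor exponential in $t$, and find the correct asymptotics whenever the petals have size two.
\end{abstract}

\section{Sharp asymptotics for Tur\'an numbers of sunflowers}

Distinct sets $A_1,\dots,A_k$ form a \emph{sunflower} with \emph{kernel} $K$ if $A_i\cap A_j=K$ for all $i\ne j$. The sets $A_i\setminus K$ are its \emph{petals}. Let $\phi(s,k)$ be the largest size of a family of $s$-element sets containing no sunflower with $k$ petals. Erd\H{o}s and Rado \cite{ER} proved that
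\begin{equation}\label{eq:ER}
(k-1)^s\le \phi(s,k)\le s!\,(k-1)^s.
\end{equation}
The growth of $\phi$ in $s$ is the subject of their sunflower conjecture, see \cite{ALWZ,BCW}. Its growth in $k$ was found by Kostochka, R\"odl and Talysheva \cite{KRT}:
\begin{equation}\label{eq:KRT}
\phi(s,k)=(1+o(1))k^s\qquad\text{for fixed $s$ and }k\to\infty.
\end{equation}

Duke and Erd\H{o}s \cite{DE} asked what happens when the size of the kernel is prescribed. Write $\Sun rtk$ for the $r$-uniform sunflower with $k$ petals and a kernel of size $t$. The problem is to find its Tur\'an number $\ex(n,\Sun rtk)$, the largest number of edges in an $n$-vertex $r$-graph with no copy of $\Sun rtk$. It contains the Erd\H{o}s matching problem ($t=0$, see \cite{F13}) and the Erd\H{o}s--S\'os forbidden intersection problem ($k=2$, see \cite{FF85,FW,KL,KZ}). Frankl and F\"uredi \cite{FF87} conjectured that for fixed $r,t,k$,
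\begin{equation}\label{eq:FF}
\ex(n,\Sun rtk)=(1+o(1))\cdot
\begin{cases}
\phi(t+1,k)\binom{n}{r-t-1}&\text{if }r\ge 2t+1,\\[3pt]
\binom{(r-t)k-1}{r-t}\binom nt\big/\binom rt&\text{if }r\le 2t.
\end{cases}
\end{equation}
They proved this for $r\ge 2t+3$. It is also known for $r=3$ \cite{CF}, and for $k=2$ when $r\ge 2t+2$ \cite{FF85} or when $r-t$ is a prime power \cite{F83,FF85,FW}.

Brada\v{c}, Buci\'c and Sudakov \cite{BBS} allowed $k$ to grow with $n$. They showed that for $2\le k\le n$,\footnote{We write $f\approx_r g$ if $f/g$ lies between two positive constants which depend only on $r$.}
\begin{equation}\label{eq:BBS}
\ex(n,\Sun rtk)\approx_r
\begin{cases}
n^{r-t-1}k^{t+1}&\text{if }r\ge 2t+1,\\
n^tk^{r-t}&\text{if }r\le 2t,
\end{cases}
\end{equation}
and asked for the dependence on $r$, starting with the case $t=1$. Janzer, Jin, Sudakov and Wu \cite{JJSW} gave another proof of the upper bound for $r\le 2t+1$. Kupavskii and Noskov \cite{KN1} showed that for $r\ge 2t+3$ the first formula in \eqref{eq:FF} remains valid when $n\ge n_0(k,t)$ and $n/r$ is large compared with a polynomial of high degree in $k$ and $t$. Exact results for fixed $k$ and $r\ge 2t+3$ appear in \cite{HW,KN2}.

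Our main result finds the leading constant in \eqref{eq:BBS} for all $r\ge 2t+2$, and it allows $k$ and $r$ to grow simultaneously.

\begin{thm}\label{thm:main}
For every $t\ge0$ and $\eps>0$ there is $C=C(t,\eps)$ such that for all $r\ge 2t+2$, $k\ge 2$ and $n\ge Ckr$,
\[
\ex(n,\Sun rtk)=(1\pm\eps)\,\phi(t+1,k)\binom{n}{r-t-1}.
\]
\end{thm}

By \eqref{eq:KRT}, one may replace $\phi(t+1,k)$ by $k^{t+1}$ when $k$ is large. The condition on $n$ is optimal up to the value of $C$, since $\Sun rtk$ has more than $kr/2$ vertices. For $r=2t+2$ the theorem is new even when $k\ge3$ is fixed, and it proves that case of \eqref{eq:FF}. It also leads to a form of \eqref{eq:BBS} with the correct dependence on $r$ whenever the kernel or the petals have bounded size.

\begin{thm}\label{thm:order}
Let $r>t\ge0$, $k\ge2$ and $m=\min\{t+1,r-t\}$. If $n\ge\max\{2r,k(r-t)\}$, then
\[
\ex(n,\Sun rtk)\approx_m\left(\frac{k(r-t)}{n}\right)^m\binom nr.
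\]
\end{thm}

The second formula in \eqref{eq:FF} comes from placing a complete $r$-graph on every block of a Steiner system. It turns out that this is not always optimal. For petals of size two we determine exactly when it is.

\begin{thm}\label{thm:two}
Fix $t\ge2$ and let $2\le k=o(n)$. Then
\[
\ex(n,\Sun{t+2}tk)=(1+o(1))\,\psi_t(k)\frac{\binom nt}{\binom{t+2}2},
\quad\text{where}\quad
\psi_t(k)=\begin{cases}2k(k-1)&\text{if $t=2$ and $k$ is odd},\\ (2k-1)(k-1)&\text{otherwise.}\end{cases}
\]
\end{thm}

So among these cases \eqref{eq:FF} fails precisely when $r=4$ and $k$ is odd. For larger petals it fails by much more.

\begin{thm}\label{thm:counter}
Fix $t<r\le 2t$ and let $2\le k=o(n)$. Then
\[
\ex(n,\Sun rtk)\ge(1-o(1))(k-1)^{r-t}\binom nt\Big/\binom{t+1}{r-t}.
\]
For $r=2t$ and every $k\ge3$, this is asymptotically at least $\frac{(32/27)^t}{(t+1)(2t+1)}$ times the value in \eqref{eq:FF}.
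\end{thm}

The upper bound in Theorem~\ref{thm:main} is proved by two different arguments. For bounded $r$ (Section~\ref{sec:bounded}) we refine the closure argument of \cite{BBS} so that it loses no constant factor. For large $r$ (Section~\ref{sec:large}) we use a sharp threshold theorem to show that almost every edge contains one of a short list of $(t+1)$-sets. Section~\ref{sec:two} gives the upper bound in Theorem~\ref{thm:two}, and Section~\ref{sec:lower} contains the constructions and completes all four proofs.

\medskip\noindent\textbf{Notation.} We identify a hypergraph with its edge set. Unless stated otherwise, the vertex set is a set $V$ of size $n$, and $k\ge2$. The \emph{link} of a set $Y$ in $H$ is $H(Y)=\{e\setminus Y:Y\subseteq e\in H\}$. Thus $H$ is $\Sun rtk$-free exactly when no link of a $t$-set has $k$ pairwise disjoint edges. A \emph{cover} is a set of vertices meeting every edge. For a function $w$ on vertices, $w(X)=\sum_{v\in X}w(v)$.

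\section{Sunflowers of bounded uniformity}\label{sec:bounded}

This section is devoted to the following bound.

\begin{thm}\label{thm:bounded}
For $r\ge 2t+2$ and $\eps>0$ there is $C=C(r,\eps)$ such that for all $n$ and $k$,
\[
\ex(n,\Sun rtk)\le(1+\eps)\phi(t+1,k)\binom n{r-t-1}+Cn^{r-t-2}k^{t+2}.
\]
\end{thm}

We first find covers of the links which remember their matching numbers, and then use these covers to count edges.

\subsection{Covers of links}

The vertices of a maximal matching form a cover, but passing to this cover loses a constant factor. To avoid the loss we use the following form of the R\"odl nibble, due to Kahn \cite[Theorem 1.2]{Kahn}.

\begin{prop}\label{prop:kahn}
For every $d\ge1$ and $\gamma>0$ there is $\delta>0$ with the following property. Suppose the edges of a $d$-graph have weights $x_e\ge0$, with total weight at most $1$ through every vertex and at most $\delta$ through every pair of vertices. Then there is a matching of size at least $(1-\gamma)\sum_ex_e$.
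\end{prop}

\begin{lem}\label{lem:covers}
Let $\eta>0$ and let $L$ be a $d$-graph without $k$ pairwise disjoint edges.
\begin{itemize}
\item[(a)] There is a vertex set $\Phi$, of size bounded in terms of $d$ and $k$, such that among any $k$ not necessarily distinct edges of $L$ some two share a vertex of $\Phi$.
\item[(b)] For some $C_0=C_0(d,\eta)$ there are a set $\Phi$ of at most $C_0k$ vertices, a set $P$ of at most $C_0k$ pairs in $\Phi$, and a function $w\ge0$ supported on $\Phi$ with $w(\Phi)\le(1+\eta)k$, such that every $e\in L$ contains a pair from $P$ or has $w(e)\ge1$.
\end{itemize}
In both cases $\Phi$ is a cover of $L$.
\end{lem}

\begin{proof}
Part (a) is a standard sunflower reduction. Starting from $L$, repeatedly replace a sunflower with $dk$ petals by its kernel. We claim that the family always consists of nonempty sets, no $k$ of them pairwise disjoint. Indeed, the new kernel is nonempty because $dk\ge k$. If it were disjoint from $k-1$ other pairwise disjoint members, then one of its $dk$ petals would also avoid them, and the previous family would have had $k$ disjoint members. Each step decreases the number of sets. When the process stops, this number is bounded in terms of $d$ and $k$ by \eqref{eq:ER}. Every edge of $L$ contains one of the final sets, so their union is a suitable $\Phi$.

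For (b), choose $0<\gamma<1/4$ with $(1-\gamma)(1-2\gamma)(1+\eta)\ge1$, and take $\delta$ from Proposition~\ref{prop:kahn}. Every weighting as in that proposition has total weight at most $k/(1-\gamma)$. By linear programming duality there are weights $y_v\ge 0$ on vertices and $z_p\ge0$ on pairs such that
\[
\sum_vy_v+\delta\sum_pz_p\le\frac k{1-\gamma}
\qquad\text{and}\qquad
\sum_{v\in e}y_v+\sum_{p\subseteq e}z_p\ge1\quad\text{for all }e\in L.
\]
Let $P=\{p:z_p\ge\gamma/d^2\}$. Put $w(v)=y_v/(1-2\gamma)$ if $y_v\ge\gamma/d$, and $w(v)=0$ otherwise. Let $\Phi$ consist of the support of $w$ and the vertices of the pairs in $P$. The first inequality gives the bounds on $|P|$, $|\Phi|$ and $w(\Phi)$. If $e$ contains no pair from $P$, then its pairs and its vertices with $y_v<\gamma/d$ contribute at most $2\gamma$ to the second inequality, so $w(e)\ge1$.
\end{proof}

\subsection{Independent sets and their links}

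Let $H$ be an $r$-graph, and suppose that a cover $\Phi(S)\subseteq V\setminus S$ of $H(S)$ has been fixed for every $t$-set $S$. In \cite{BBS} each edge selects one of its vertices from $\Phi(S)$ for each of its $t$-subsets $S$. The edges are then split into types according to these selections, which costs a large factor. We use all of $\Phi(S)$ instead. The resulting closure on a set $X$ does not depend on any edge containing $X$, so all such edges can be handled together.

\begin{defn*}
Let $X\subseteq V$. A set $A\subseteq X$ is \emph{closed in $X$} if $\Phi(S)\cap X\subseteq A$ for every $t$-set $S\subseteq A$. Intersections of closed sets are closed, so each $A\subseteq X$ lies in a smallest closed set $\cl_X(A)$. A set $I\subseteq X$ is \emph{independent in $X$} if $x\notin\cl_X(I\setminus\{x\})$ for all $x\in I$.
\end{defn*}

If $X\subseteq Y$ and $A$ is closed in $Y$, then $A\cap X$ is closed in $X$. Hence a subset of $X$ which is independent in $Y$ is also independent in $X$.

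As in \cite{FF85} and \cite{BBS}, we rely on a theorem of Frankl and Katona \cite{FK}: among any $t+1$ not necessarily distinct subsets of a set of size at most $t$ there are, for some $s\ge1$, $s$ sets whose intersection has size exactly $s-1$.

\begin{lem}\label{lem:indep}
If $I$ is independent in $X$, $|I|\ge t+1$ and $|X\setminus I|\le t$, then some $t$-set $S\subseteq X$ has $\Phi(S)\cap X=\emptyset$.
\end{lem}

\begin{proof}
Fix a $(t+1)$-set $J\subseteq I$ and put $A_x=\cl_X(J\setminus\{x\})$ for $x\in J$. Independence gives $A_x\cap I=J\setminus\{x\}$. Apply the Frankl--Katona theorem to the sets $A_x\setminus I$. We obtain $s\ge1$ of the sets $A_x$ whose intersection $S$ has exactly $s-1$ elements outside $I$. It has $t+1-s$ elements in $I$, so $|S|=t$. As $S$ is closed, $\Phi(S)\cap X\subseteq S$. But $\Phi(S)$ is disjoint from $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
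Let $H$ be $\Sun rtk$-free. Choose $\eta>0$ with $((1+\eta)(1+2\eta))^{t+1}\le1+\eps$, and set $C_0=C_0(r-t,\eta)$ and $k_0=\max\{C_0/\eta,1+1/\eta\}$. For each $t$-set $S$, obtain $\Phi(S)$ by applying Lemma~\ref{lem:covers} to $H(S)$, using part (a) if $k<k_0$ and part (b) otherwise. In both cases $|\Phi(S)|=O(k)$, with implicit constants depending on $r$ and $\eps$.

For an edge $e$, take a minimal set $I\subseteq e$ with $\cl_e(I)=e$. By minimality $I$ is independent in $e$. We have $|I|\le r-t-1$, since otherwise Lemma~\ref{lem:indep} would give a $t$-set $S\subseteq e$ whose cover misses $e$.

Consider first the edges with $|I|\le r-t-2$. Each of them is the closure of a set $J$ of size exactly $r-t-2$. No set $A$ with $J\subseteq A\subsetneq e$ is closed in $e$, so $e\setminus A$ meets $\Phi(S)$ for some $t$-set $S\subseteq A$. Thus $e$ can be built from $J$ in $t+2$ steps with $O(k)$ options at each step, and there are $O(n^{r-t-2}k^{t+2})$ such edges.

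For a set $I$ of size $r-t-1$, define the $(t+1)$-graph
\[
\cT_I=\{T\in H(I): I\text{ is independent in }I\cup T\}.
\]
Every remaining edge is of the form $I\cup T$ with $T\in\cT_I$. So it suffices to prove that $|\cT_I|\le(1+\eps)\phi(t+1,k)$ for each $I$. Let $K$ be a proper subset of a member of $\cT_I$. Then $I$ is independent in $I\cup K$, and $|I|\ge t+1$ because $r\ge 2t+2$. By Lemma~\ref{lem:indep} there is a $t$-set $S_K\subseteq I\cup K$ with
\begin{equation}\label{eq:SK}
\Phi(S_K)\cap(I\cup K)=\emptyset.
\end{equation}

Suppose that $k<k_0$. If $T_1,\dots,T_k\in\cT_I$ formed a sunflower with kernel $K$, then by \eqref{eq:SK} no two of the edges $(I\cup T_i)\setminus S_K$ of $H(S_K)$ would share a vertex of $\Phi(S_K)$. This contradicts Lemma~\ref{lem:covers}(a), so $|\cT_I|\le\phi(t+1,k)$.

Now suppose that $k\ge k_0$. Let $N_j$ be the largest number of members of $\cT_I$ containing a given set of size $t+1-j$. Then $N_0\le1$, and we put $N_{-1}=0$. Let $K$ be as above with $|K|=t+1-j$, and let $P$ and $w$ be given by Lemma~\ref{lem:covers}(b) for $H(S_K)$. If $K\subseteq T\in\cT_I$, then by \eqref{eq:SK} the set $T\setminus K$ contains a pair from $P$ or has $w(T\setminus K)\ge1$. Summing over these $T$ gives
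\[
N_j\le C_0kN_{j-2}+(1+\eta)kN_{j-1}\qquad(1\le j\le t+1).
\]
Since $C_0\le\eta k$, induction yields $N_j\le((1+2\eta)k)^j$. Finally $k\le(1+\eta)(k-1)$, so
\[
|\cT_I|=N_{t+1}\le(1+\eps)(k-1)^{t+1}\le(1+\eps)\phi(t+1,k).\qedhere
\]
\end{proof}

\section{Sunflowers of large uniformity}\label{sec:large}

In this section $t$ is fixed and all implicit constants depend only on $t$. We write $\lambda=n/(kr)$ and assume throughout that $\lambda$ is sufficiently large in terms of $t$.

\begin{thm}\label{thm:large}
There is $r_0=r_0(t)$ such that for all $r\ge r_0$,
\[
\ex(n,\Sun rtk)\le\big(1+O(\lambda^{-1/2})\big)\phi(t+1,k)\binom n{r-t-1}.
\]
\end{thm}

This implies the upper bound in Theorem~\ref{thm:main}. Indeed, for the finitely many $r<r_0$ we may use Theorem~\ref{thm:bounded}, whose second term is at most a constant times $k/n$ times its first term, by \eqref{eq:ER}.

The \emph{density} of an $s$-graph $F$ on $V$ is $\mu(F)=|F|/\binom ns$. Here links are also regarded as hypergraphs on $V$. We write $F(x_1,\dots,x_u)$ for the link of $\{x_1,\dots,x_u\}$ if these vertices are distinct, and for the empty hypergraph otherwise. For $1\le s\le r$ and a uniformly random $x\in V$, double counting gives
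\begin{equation}\label{eq:avg}
\mathbb E\,\mu(F(x))=\frac{n-s+1}n\,\mu(F)\ge(1-1/\lambda)\mu(F).
\end{equation}
Also, if $F$ is nonempty, then every vertex $v$ satisfies
\begin{equation}\label{eq:deg}
\frac{|F(v)|}{|F|}=\frac s{n-s+1}\cdot\frac{\mu(F(v))}{\mu(F)}\le\frac2{k\lambda}\cdot\frac{\mu(F(v))}{\mu(F)}.
\end{equation}

\subsection{Finding an approximate cover}

A \emph{$p$-random} set contains each vertex independently with probability $p$. The following is a theorem of Keevash, Lifshitz, Long and Minzer \cite[Theorem 1.5 of the arXiv version]{KLLM}. We state it for increasing families, with the total influence written as a derivative by the Margulis--Russo formula.

\begin{prop}\label{prop:KLLM}
There is an absolute constant $C_1$ with the following property. Let $\mathcal A$ be an increasing family of subsets of $V$, and let $g(p)$ be the probability that a $p$-random set $W$ lies in $\mathcal A$. If $0<p\le1/2$, $K\ge1$ and $pg'(p)<Kg(p)$, then there is a set $J$ with $|J|\le C_1K$ and $\mathbb P(J\cup W\in\mathcal A)\ge e^{-C_1K}$.
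\end{prop}

Put $q=1/(k\sqrt\lambda)$.

\begin{lem}\label{lem:boost}
There are $j,c>0$, depending only on $t$, such that the following holds. If $F$ is an $s$-graph with $s\le r$ and $\mu(F)\ge\lambda^{-t-3}$, then there is a set $J$ of size at most $j$ whose union with a $q$-random set contains an edge of $F$ with probability at least $c$.
\end{lem}

\begin{proof}
Let $g(p)$ be the probability that a $p$-random set contains an edge of $F$, and let $p_0=r/n=q/\sqrt\lambda$. The size of a $p_0$-random set has median $r\ge s$, so $g(p_0)\ge\mu(F)/2\ge\lambda^{-t-4}$. Hence $g(q)/g(p_0)\le(q/p_0)^{2t+8}$. By the mean value theorem, applied to $\log g$ as a function of $\log p$, some $p\in(p_0,q)$ has $pg'(p)\le(2t+8)g(p)$. Apply Proposition~\ref{prop:KLLM} with $K=2t+9$. Increasing $p$ to $q$ can only increase the resulting probability.
\end{proof}

The next lemma says that a sunflower-free hypergraph is almost covered by not many more than $k$ vertices. The idea is that otherwise many disjoint small sets have dense and evenly spread links. Some candidate for the kernel has large degree in many of these links, and Lemma~\ref{lem:boost} then supplies the petals. This follows the use of uncapturable families in \cite{KLLM2,KL} and of homogeneous links in \cite{KN1,KZ}.

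\begin{lem}\label{lem:capture}
Let $\eta=1/(2t+2)$ and $b=(t+2)/\eta^2$. Let $0\le u\le t$ and $b+t+1\le s\le r$, and let $F$ be an $\Sun suk$-free $s$-graph. Then there is a set $\Phi$ of at most $k\lambda^\eta$ vertices such that the edges of $F$ disjoint from $\Phi$ have density at most $\lambda^{-t-2}$.
\end{lem}

\begin{proof}
Suppose not. Put $\tau=\lambda^{\eta^2}$, so that $\tau^{t+1}=\lambda^{\eta/2}$ and $\tau^b=\lambda^{t+2}$, and put $M=\lfloor k\lambda^\eta/b\rfloor$. We choose pairwise disjoint, possibly empty, sets $Y_1,\dots,Y_M$ of size less than $b$. Given $Y_1,\dots,Y_{i-1}$, let $G_i$ consist of the edges of $F$ avoiding all of them. By assumption $\mu(G_i)>\tau^{-b}$. Choose $Y_i$ to maximise $\tau^{-|Y|}\mu(G_i(Y))$ over all sets $Y$ of size at most $s$, and let $F_i=G_i(Y_i)$. Comparison with $Y=\emptyset$ gives $1\ge\mu(F_i)>\tau^{|Y_i|-b}$. So $|Y_i|<b$, and $Y_i$ avoids the earlier sets because $F_i$ is nonempty. Moreover,
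\begin{equation}\label{eq:spread}
\mu(F_i)>\lambda^{-t-2}\qquad\text{and}\qquad\mu(F_i(Z))\le\tau^{|Z|}\mu(F_i)\quad\text{whenever }|Z|\le t+1.
\end{equation}
The second inequality follows from maximality if $Z$ avoids $Y_i$, and otherwise $F_i(Z)$ is empty.

Next we choose the kernel. Let $x_1,\dots,x_u$ be independent uniformly random vertices. By \eqref{eq:avg} and \eqref{eq:spread}, the ratio $\mu(F_i(x_1,\dots,x_u))/\mu(F_i)$ has mean at least $3/4$ and never exceeds $\tau^t$. So it is at least $1/2$ with probability at least $1/(4\tau^t)$. Hence for some outcome this happens for at least $M/(4\tau^t)=\Omega(k\lambda^{\eta/2})$ indices $i$. Take $j$ and $c$ from Lemma~\ref{lem:boost} and let $\ell=\lceil2k/c\rceil$. After renumbering, we have a $u$-set $S$ such that $E_i=F_i(S)$ satisfies $\mu(E_i)\ge\mu(F_i)/2$ for all $i\le\ell$. In particular $S$ avoids $Y_1,\dots,Y_\ell$.

By \eqref{eq:deg} and \eqref{eq:spread}, the proportion of edges of $E_i$ containing any given vertex is at most $4\tau^{t+1}/(k\lambda)\le4q$. Since $\ell q=O(\lambda^{-1/2})$, any set of at most $\ell(b+j)$ vertices meets at most half of the edges of $E_i$. We now choose $J_1,\dots,J_\ell$ in turn. Let $E_i'$ consist of the edges of $E_i$ which avoid $Y_1,\dots,Y_\ell$ and $J_1,\dots,J_{i-1}$. Then $\mu(E_i')\ge\lambda^{-t-2}/4\ge\lambda^{-t-3}$, and we let $J_i$ be the set which Lemma~\ref{lem:boost} gives for $E_i'$. We discard from $J_i$ all vertices lying in no edge of $E_i'$. This makes the sets $J_i$ pairwise disjoint.

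As $\ell q\le1$, there are pairwise disjoint random sets $W_1,\dots,W_\ell$, each of which is $q$-random. Call $i$ \emph{successful} if $J_i\cup W_i$ contains an edge $B_i$ of $E_i'$ and $W_i$ avoids $J_1\cup\dots\cup J_\ell$. This has probability at least $c-\ell jq\ge c/2$, so for some outcome there are at least $k$ successful indices. For these indices the sets $Y_i\cup B_i$ are pairwise disjoint edges of $F(S)$, a contradiction.
\end{proof}

\subsection{Reduction to the Erd\H{o}s--Rado problem}

Iterating Lemma~\ref{lem:capture} gives a list of $(t+1)$-sets which is too long by a factor of $\sqrt\lambda$. To remove this factor we use a lemma of Huang, Loh and Sudakov \cite[Lemma 3.1]{HLS}.

\begin{prop}\label{prop:HLS}
If $n\ge ks$ and $F_1,\dots,F_k$ are $s$-graphs on $V$, each of density greater than $(k-1)s/n$, then there are pairwise disjoint edges $B_1\in F_1,\dots,B_k\in F_k$.
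\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $\eta$ and $b$ from Lemma~\ref{lem:capture}, set $r_0=b+2t+1$, and let $H$ be $\Sun rtk$-free. We define $i$-graphs $\cT_i$, starting with $\cT_0=\{\emptyset\}$. For $i\le t$ and $K\in\cT_i$ the link $H(K)$ is $\Sun{r-i}{t-i}k$-free. Let $\Phi_K\subseteq V\setminus K$ be the set which Lemma~\ref{lem:capture} gives for it, and put
\[
\cT_{i+1}=\{K\cup\{v\}:K\in\cT_i,\ v\in\Phi_K\}.
\]
Then $|\cT_i|\le(k\lambda^\eta)^i$. In particular $\cT=\cT_{t+1}$ has at most $k^{t+1}\sqrt\lambda$ members.

An edge containing no member of $\cT$ contains some $K\in\cT_i$ with $i\le t$ while avoiding $\Phi_K$. Since $\binom n{r-i}\le(2k\lambda)^{t+1-i}\binom n{r-t-1}$, the number of such edges is at most
\begin{equation}\label{eq:rest}
\sum_{i=0}^t(k\lambda^\eta)^i\lambda^{-t-2}\binom n{r-i}=O\left(\frac{k^{t+1}}\lambda\right)\binom n{r-t-1}.
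\end{equation}
The number of other edges is at most $\binom n{r-t-1}\sum_{T\in\cT}\mu(H(T))$.

To estimate this sum, let $\theta=(t+2)/\lambda$ and let $x_1,\dots,x_t$ be independent uniformly random vertices. For $T\in\cT$ and $0\le u\le t$, put $Z_u(T)=\mu\big(H(T)(x_1,\dots,x_u)\big)$. Call $T$ \emph{good} if $Z_u(T)\ge\theta$ for all $0\le u\le t$.

\begin{claim*}
For every outcome there are at most $\phi(t+1,k)$ good sets.
\end{claim*}

\begin{proof}
Otherwise some good sets $T_1,\dots,T_k$ form a sunflower with kernel $K$. Let $u=t-|K|$ and $R=\{x_1,\dots,x_u\}$. Since $Z_u(T_i)>0$, the set $R$ has size $u$ and avoids every $T_i$. Delete from each $H(T_i\cup R)$ the edges which meet $T_1\cup\dots\cup T_k$. This lowers the density by at most $k(t+1)r/n=(t+1)/\lambda$, so the remaining density is at least $1/\lambda=kr/n$. Proposition~\ref{prop:HLS} gives pairwise disjoint remaining edges $B_i\in H(T_i\cup R)$. The edges $T_i\cup R\cup B_i$ of $H$ form a sunflower whose kernel $K\cup R$ has size $t$, a contradiction.
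\end{proof}

By \eqref{eq:avg}, the sequence $(1-1/\lambda)^{-u}Z_u(T)$ is a submartingale. Stop it at the first $u$ with $Z_u(T)<\theta$, or at $u=t$ if there is none. Since densities are at most $1$, we get
\[
\mu(H(T))=Z_0(T)\le(1-1/\lambda)^{-t}\big(\theta+\mathbb P(T\text{ is good})\big).
\]
Summing over $T$ and using the claim,
\[
\sum_{T\in\cT}\mu(H(T))\le(1-1/\lambda)^{-t}\left(\frac{(t+2)k^{t+1}}{\sqrt\lambda}+\phi(t+1,k)\right).
\]
Together with \eqref{eq:rest} this proves the theorem, as $k^{t+1}\le2^{t+1}\phi(t+1,k)$.
\end{proof}

\section{Petals of size two}\label{sec:two}

We now prove the upper bound in Theorem~\ref{thm:two}. It holds with no error term.

\begin{thm}\label{thm:two-ub}
If $r=t+2\ge4$, then $\ex(n,\Sun rtk)\le\psi_t(k)\binom nt\big/\binom r2$ for all $n$ and $k$.
\end{thm}

Here the link of a $t$-set is a graph with matching number at most $\nu=k-1$. In the spirit of Chung and Frankl \cite{CF}, we weight its edges according to the degrees of their ends. We will show that every link has total weight at most $\psi_t(k)$, while every edge of the hypergraph receives at least $\binom r2$ from the links in which it appears.

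Let $\gamma=1/k$ if $k$ is odd and $r\ge5$, and $\gamma=0$ otherwise. Let $\beta=1/6$ if $\gamma>0$ and $k\ge5$, and $\beta=0$ otherwise. Call a vertex of a graph \emph{light} if its degree is at most $\nu$, \emph{heavy} if its degree exceeds $2\nu$, and \emph{medium} otherwise. The weight of an edge is given by the following table.
\[
\begin{array}{c|ccc}
&\text{light}&\text{medium}&\text{heavy}\\\hline
\text{light}&2-\gamma&1&0\\
\text{medium}&1&1&2-\beta\\
\text{heavy}&0&2-\beta&4+3\gamma
\end{array}
\]

\begin{lem}\label{lem:linkweight}
A graph $G$ with matching number at most $\nu$ has total weight at most $\psi_t(k)$.
\end{lem}

\begin{proof}
By the Tutte--Berge formula there is a set $A$ of $a$ vertices such that $a+\sum_ib_i\le\nu$, where $b_i=\lfloor|Q_i|/2\rfloor$ and $Q_1,Q_2,\dots$ are the components of $G-A$. Vertices of $Q_i$ have degree at most $a+2b_i\le2\nu$. So all heavy vertices lie in $A$, and $a+2b_i>\nu$ if $Q_i$ has a medium vertex. Call $Q_i$ \emph{big} if it has a medium vertex or $2b_i\ge\nu$.

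Suppose that two components $Q_i$ and $Q_j$ are big. As $(a+2b_i)+(a+2b_j)\le2\nu$, neither has a medium vertex, so $2b_i=2b_j=\nu$ and $a=0$. Then $k$ is odd and all edges of $G$ lie in two disjoint cliques of size $k$. The total weight is at most $(2-\gamma)k(k-1)=\psi_t(k)$.

So assume that at most one component is big. Let $h$ and $m$ be the numbers of heavy and medium vertices. We make the vertices pay for the weight of the edges.

Each heavy vertex pays half the weight of each of its edges to heavy vertices, and $1-\beta$ for each of its edges to medium vertices. This amounts to at most
\[
2(h-1)+\tfrac32\gamma(h-1)+(1-\beta)m,
\]
and we claim that this is at most $2\nu$. Note that $\gamma(h-1)\le1$, so the claim holds if $m\le2(\nu-h)$. Otherwise $m>a-h$, so some unique component $Q_i$ has a medium vertex. Then $b_i\ge1$, so $h\le\nu-1$, and $m\le a-h+2b_i+1$ forces $m=2(\nu-h)+1\ge3$. The displayed quantity is now $2\nu-1+\frac32\gamma(h-1)-\beta m$. This is at most $2\nu$ if $\beta=1/6$ or $\gamma=0$. In the remaining case $k=3$ and $h=1$, so the claim holds as well.

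After these payments, at most $2$ remains on each edge between light vertices, $1$ remains on each edge with a medium end, and nothing remains on the other edges. Each light or medium vertex of $A$ pays all that remains on its edges, which is at most $2\nu$.

Finally, each vertex of $Q_i$ pays half the weight of its edges inside $Q_i$ and all that remains on its edges to heavy vertices. A light vertex pays at most $\min\{2b_i,\nu\}$, and a medium one pays at most $b_i+h\le\nu$. Thus a big component pays at most $(2b_i+1)\nu$, and any other component pays at most $(2b_i+1)2b_i\le2b_i\nu$. The total weight is therefore at most
\[
2\nu\Big(a+\sum_ib_i\Big)+\nu\le2\nu^2+\nu=(2k-1)(k-1)\le\psi_t(k).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:edgeweight}
Label the vertices of $K_r$ light, medium and heavy in any way, and weight its edges by the table. Then the total weight is at least $\binom r2$.
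\end{lem}

\begin{proof}
Suppose there are $\ell$ light, $m$ medium and $h$ heavy vertices. We must show that
\[
D=(1-\gamma)\binom\ell2+3(1+\gamma)\binom h2+(1-\beta)mh-\ell h
\]
is nonnegative. This is clear if $h=0$. Note that $0\le\gamma\le1/3$.

Let $h=1$. If $\ell\ge4$, then $D\ge\frac23\binom\ell2-\ell\ge0$. If $\ell\le3$ and $\gamma=0$, then $m\ge3-\ell$ and $D\ge(\ell-2)(\ell-3)/2\ge0$. If $\ell\le3$ and $\gamma>0$, then $m\ge4-\ell$. For $\ell=3$ this gives $D\ge1-3\gamma-\beta\ge0$, and for $\ell\le2$ it gives $D\ge\frac23\binom\ell2+\frac53-\ell>0$.

Let $h\ge2$ and drop the term $(1-\beta)mh$. What is left is affine in $\gamma$, so it suffices to check $\gamma=0$ and $\gamma=1/3$. The two values are
\[
\tfrac12(\ell-h)(\ell-h-1)+h(h-2)\qquad\text{and}\qquad\tfrac13\big(\ell^2-(3h+1)\ell+6h(h-1)\big).
\]
The first is nonnegative. The second equals $(\ell-3)(\ell-4)/3\ge0$ if $h=2$, and has negative discriminant as a quadratic in $\ell$ if $h\ge3$.
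\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-ub}]
Let $H$ be $\Sun rtk$-free. By Lemma~\ref{lem:linkweight}, the links of all $t$-sets have total weight at most $\psi_t(k)\binom nt$. Given $e\in H$, label each $v\in e$ light, medium or heavy according to the number $|H(e\setminus\{v\})|$. For $u,v\in e$, the ends of the edge $uv$ of $H(e\setminus\{u,v\})$ have degrees $|H(e\setminus\{v\})|$ and $|H(e\setminus\{u\})|$. So its weight is the entry of the table for the labels of $u$ and $v$. By Lemma~\ref{lem:edgeweight}, every edge of $H$ contributes at least $\binom r2$ to the total.
\end{proof}

\section{Lower bounds}\label{sec:lower}

For small kernels we use the construction of Frankl and F\"uredi \cite{FF87}. The only point needing care is that its sunflower-free part should have few vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was established in Section~\ref{sec:large}. For the lower bound, we take a $(t+1)$-graph $\cT$ with no sunflower with $k$ petals, with at least $(1-\eps/2)\phi(t+1,k)$ edges, on a set $U$ of $O_{t,\eps}(k)$ vertices. For large $k$, the complete $(t+1)$-partite hypergraph with parts of size $k-1$ will do, by \eqref{eq:KRT}. For the boundedly many other values of $k$ we take any extremal hypergraph without isolated vertices.

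Let $H$ consist of all $r$-sets $e$ with $e\cap U\in\cT$. The edges of a copy of $\Sun rtk$ in $H$ would meet $U$ in $k$ distinct members of $\cT$ forming a sunflower, so there is no such copy. Moreover,
\[
|H|=|\cT|\binom{n-|U|}{r-t-1}\ge|\cT|\left(1-\frac{|U|r}n\right)\binom n{r-t-1},
\]
and $|U|r/n\le\eps/2$ if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose first that $r\ge2t+2$, so $m=t+1$ and $r/2\le r-t\le r$. Let $C=C(t,1/2)$ be an integer given by Theorem~\ref{thm:main}. For $n\ge Ckr$ the result follows from \eqref{eq:ER} and $\binom n{r-m}\approx_m(r/n)^m\binom nr$. For smaller $n$ we have $k(r-t)/n\approx_m1$. By averaging, $\ex(n,\Sun rtk)/\binom nr$ is nonincreasing in $n$. So it lies between its value at $n=Ckr$, which is $\Omega_m(1)$, and $1$.

Now suppose that $r\le2t+1$, so $m=r-t$. In an $\Sun rtk$-free hypergraph, the link of any $(t-m+1)$-set is $\Sun{2m-1}{m-1}k$-free. By \eqref{eq:BBS} it has density $O_m((k/n)^m)$ on the remaining vertices, of which there are at least $n/2$. Averaging gives the upper bound.

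For the lower bound we adapt the codes of Graham and Sloane \cite{GS}. Choose a prime $p>\max\{m,n/(k-1)\}$ with $p=O_m(n/k)$. Label the vertices by elements of $\mathbb F_p$, using each label at most $k-1$ times. Classify the $r$-sets by the first $m$ power sums of their labels and let $H$ be the largest class, so that $|H|\ge p^{-m}\binom nr$. By Newton's identities, all edges in the link of a given $t$-set carry the same multiset of labels. Hence no $k$ of them are pairwise disjoint.
\end{proof}

For large kernels, the construction behind \eqref{eq:FF} packs complete $r$-graphs so that no $t$-set is used twice. We gain by packing other hypergraphs, which use fewer $t$-sets per edge. Write $\partial F$ for the $t$-graph of all $t$-sets contained in an edge of $F$. The \emph{$b$-blow-up} of a hypergraph replaces each vertex by $b$ copies, and each edge by all sets which contain one copy of each of its vertices.

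\begin{lem}\label{lem:pack}
Fix $1\le t<r$ and a nonempty $r$-graph $F$, and let $1\le b=o(n)$. There is an $n$-vertex $r$-graph with
\[
(1+o(1))\,b^{r-t}\frac{|F|}{|\partial F|}\binom nt
\]
edges in which every nonempty link of a $t$-set is, up to isolated vertices, the $b$-blow-up of the link of a $t$-set in $F$.
\end{lem}

\begin{proof}
We may assume that $F$ has no isolated vertices. Let $N=\lfloor n/b\rfloor$, so $N\to\infty$. The complete $t$-graph on $N$ vertices contains $(1-o(1))\binom Nt/|\partial F|$ edge-disjoint copies of $\partial F$ \cite{FR}. (This also follows from Proposition~\ref{prop:kahn}, by giving all copies the same weight.) Place a copy of $F$ on each of them. All edges through a given $t$-set then belong to a single copy of $F$. Take the $b$-blow-up, which multiplies the number of edges by $b^r$, and add isolated vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
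The upper bound is Theorem~\ref{thm:two-ub}. For the lower bound let $r=t+2$, and apply Lemma~\ref{lem:pack} to the complete $r$-graph on $t+\ell$ vertices, with $b=\lfloor(2k-1)/\ell\rfloor$. Every link of a $t$-set spans at most $2k-1$ vertices, so the result is $\Sun rtk$-free. It has $(1+o(1))b^2\binom\ell2\binom nt/\binom r2$ edges. Given $\eps>0$, we can fix $\ell$ and $k_0$ so that $b^2\binom\ell2\ge(1-\eps)2k^2$ for all $k\ge k_0$. It remains to treat each fixed $k<k_0$. Taking $\ell=2k-1$ does this, unless $t=2$ and $k$ is odd.

In that case let $G$ be the $3$-graph on the points of a $(k+1)\times(k+1)$ grid whose edges are the triples lying in one row or in one column. Then $|G|=(k+1)^2k(k-1)/3$. Let $X$ be a large set of new vertices, and let
\[
F=\{T\cup\{x\}:T\in G,\ x\in X\}.
\]
The link in $F$ of two grid points has a cover of size at most $k-1$, and the link of two vertices of $X$ is empty. The link of a grid point and a vertex of $X$ consists of two disjoint cliques of odd size $k$, so it has matching number $k-1$. Thus $F$ is $\Sun42k$-free. As $|X|\to\infty$ we have $|\partial F|=(k+1)^2|X|+O_k(1)$, so $|F|/|\partial F|\to k(k-1)/3=\psi_2(k)/\binom42$. Lemma~\ref{lem:pack} with $b=1$ finishes the proof.
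\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $d=r-t$. Take a $(t+1)$-set $T$ and a large set $X$ disjoint from it, and let $F$ consist of all sets $T\cup B$ with $B\in\binom X{d-1}$. As $|X|\to\infty$,
\[
|\partial F|=\sum_{i=0}^{d-1}\binom{t+1}{t-i}\binom{|X|}i=(1+o(1))\binom{t+1}d|F|.
\]
Every $t$-set misses a vertex of $T$, and this vertex covers its link. So the $(k-1)$-blow-up of the link has no $k$ disjoint edges, and Lemma~\ref{lem:pack} with $b=k-1$ gives the stated bound.

For $r=2t$ and $k\ge3$ we have $\binom{tk-1}t\le\big(k^k/(k-1)^{k-1}\big)^t\le(27/8)^t(k-1)^t$ and $\binom{2t}t\ge4^t/(2t+1)$. Hence the coefficient of $\binom nt$ in \eqref{eq:FF} is at most $(2t+1)(27/32)^t(k-1)^t$, whereas ours is $(k-1)^t/(t+1)$.
\end{proof}

\section{Concluding remarks}

We have found the asymptotic value of $\ex(n,\Sun rtk)$ for fixed $t$ and $kr=o(n)$ when $r\ge2t+2$ or $r=t+2\ge4$, and we have shown that the Frankl--F\"uredi conjecture is false in general.

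The only case of the first formula in \eqref{eq:FF} which we do not settle is the balanced case $r=2t+1$. There the independent sets of Section~\ref{sec:bounded} have size $t$, which is one too few for Lemma~\ref{lem:indep}. This case seems to be of a different nature. By Lemma~\ref{lem:pack}, it is equivalent to the exact inequality $|F|\le\phi(t+1,k)|\partial F|$ for every $\Sun{2t+1}tk$-free hypergraph $F$. Already for $k=2$, this would extend the Frankl--Wilson bound $\ex(n,\Sun{2t+1}t2)\le\binom nt$ \cite{FW} from prime powers $t+1$ to all values of $t+1$.

For $t+3\le r\le2t$ we do not know the leading constant in general, and we do not claim that Theorem~\ref{thm:counter} is tight. In view of Theorem~\ref{thm:two}, it is natural to ask whether the second formula in \eqref{eq:FF} holds once $t$ is large in terms of $r-t$. Finally, we made no attempt to control how $C$ in Theorem~\ref{thm:main} depends on $t$. It would be interesting to know whether a polynomial dependence, as in \cite{KN1}, can be combined with linear dependence on $k$ and $r$.

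\end{document}
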